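\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\hat}{\widehat}
\allowdisplaybreaks

\begin{document}

\title[Zakharov System on $\T$]{Global Well-Posedness for the Zakharov System on $\T$ in the Maximal Fourier-Lebesgue Space}
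\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Zakharov system on the circle is globally well-posed, with an analytic flow, for all data satisfying $|\hat{u_0}(k)|\lesssim\jb k^{-1/2}$, $|\hat{n_0}(k)|\lesssim1$ and $|\hat{n_1}(k)|\lesssim\jb k$. Such data may have infinite mass, and no larger space of the usual translation-invariant kind admits a $C^2$ flow. Global existence and uniqueness extend to somewhat rougher wave data. It follows that Bourgain's almost sure global existence theorem for the Gibbs measure holds for every datum with the Fourier decay of a typical sample. It also follows that Gaussian Schr\"odinger data of any positive Sobolev regularity, with white noise wave data, almost surely give global solutions.
\end{abstract}

\maketitle

\section{Introduction \& Statement of Results}

We study the Zakharov system on $\T=\R/2\pi\Z$,
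\[
\begin{cases}
iu_t+u_{xx}=nu,\\
n_{tt}-n_{xx}=(|u|^2)_{xx},\\
(u,n,n_t)|_{t=0}=(u_0,n_0,n_1).
\end{cases}
\]
It describes the interaction of Langmuir waves, with complex amplitude $u$, and ion sound waves, with real density fluctuation $n$ \cite{Zak}. Our aim is to show that solutions are global at the lowest regularity for which a smooth local flow can exist.

The mean of $n$ is an affine function of time, and it can be removed by multiplying $u$ by a time-dependent phase. We therefore take $n_0$ and $n_1$ to have mean zero. The real functions $n^\pm=\frac12(n\mp\partial_x^{-1}n_t)$ then satisfy
\begin{equation}\label{ZS}
\begin{cases}
iu_t+u_{xx}=(n^++n^-)u,\\
(\partial_t\pm\partial_x)n^\pm=\mp\frac12\partial_x|u|^2 .
\end{cases}
\end{equation}
Smooth solutions conserve the mass $\int|u|^2$ and the energy $\int|u_x|^2+(n^+)^2+(n^-)^2+n|u|^2$, and they exist for all time (see \cite{Bour94,Taka,ET}). We write $\jb k=1+|k|$ and
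\[ \|f\|_{\FL^{\alpha,\infty}}=\sup_k\,\jb k^\alpha|\hat f(k)|. \]

Takaoka \cite{Taka} proved local well-posedness for $(u,n^\pm)\in H^{\frac12}\times L^2$. Because of exact resonances, iteration cannot go below this in Sobolev spaces. The situation on the line is different. There the local theory reaches $L^2\times H^{-\frac12}$ \cite{GTV}, and Colliander, Holmer and Tzirakis \cite{CHT} made these solutions global using conservation of mass.

For periodic data of infinite energy, Kishimoto \cite{Kish} used the I-method to obtain global solutions on $\T^2$ in $H^s\times L^2$ for $s>\frac9{14}$, below the ground state mass. Wang \cite{Wang} recently lowered this to $s>\frac12$. On $\T$, Compaan \cite{Comp} combined the I-method with a high-low decomposition. She proved global existence in $H^s\times L^2$ for $s>\frac12$, and for
\begin{equation}\label{comp}
(u_0,n_0^\pm)\in H^s\times\FL^{\beta,\infty},\qquad \tfrac12<s<1,\quad \beta>\tfrac1{2(2-s)}.
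\end{equation}
Her result gives almost sure global existence for Gaussian data down to $H^{\frac12+}\times H^{-\frac16+}$. At lower regularity there is a theorem of Bourgain about the Gibbs measure with a mass cut-off, a measure of the kind introduced in \cite{LRS}.

\begin{thm}[\cite{Bour94}]\label{BourThm}
The system \eqref{ZS} is locally well-posed in a class of Fourier-Lebesgue type which has full Gibbs measure. For almost every datum the solution is global, and the flow preserves the measure.
\end{thm}

A typical sample has $|\hat{u_0}(k)|\lesssim\jb k^{-1+}$, and its wave part is a white noise. It lies in $H^{\frac12-}\times H^{-\frac12-}$ and no better. Global existence in Theorem \ref{BourThm} is deduced from invariance, so the theorem says nothing about a prescribed datum or about measures singular to the Gibbs measure. The stated goal of \cite{Comp} was to narrow the gap between Theorem \ref{BourThm} and the deterministic theory, and that paper leaves open the case $u_0\in\FL^{\alpha,\infty}$ with $\alpha\le1$. We close the gap deterministically, and we treat every $\alpha\ge\frac12$.

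To describe the argument, write
\[ u=\sum_ka_k(t)e^{i(kx-k^2t)},\qquad n^\sigma=\sum_{m\ne0}b^\sigma_m(t)e^{im(x-\sigma t)},\qquad \sigma=\pm1 .\]
Then $b^\sigma_{-m}=\overline{b^\sigma_m}$, and \eqref{ZS} becomes
\begin{equation}\label{F}
i\dot a_k=\sum_\sigma\sum_{j\ne k}b^\sigma_ma_je^{i\Omega t},\qquad
i\dot b^\sigma_m=\frac{\sigma m}2\sum_{k-j=m}a_k\overline{a_j}e^{-i\Omega t}.
\end{equation}
Here and throughout the paper,
\[ m=k-j,\qquad p=k+j-\sigma,\qquad \Omega=mp .\]
The terms with $p=0$ are called resonant. They couple $a_k$ to $a_{\pm1-k}$, and so they pass mass along a chain in which $|k|$ changes by one at each step.

We do not use the energy. Instead we fix a large scale $\kappa$ and measure the mass in frequency windows of length about $\kappa$. Suppose the wave part has size at most $\eps\kappa$ in a suitable norm. Then there is a local theory on time intervals of length $1/\kappa$, and we show that mass needs a time of order one, that is, about $\kappa$ such intervals, to cross a window. If $M$ bounds the weighted window masses, the wave part needs a time of order $1/M$ to grow from $\eps\kappa/2$ to $\eps\kappa$. At that point we multiply $\kappa$ by a fixed constant. The wave norm is designed so that this restores its relative smallness. For our data $M\lesssim\log\kappa$, so the successive time steps form a divergent harmonic series.

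Several ingredients come from earlier work. Controlling the resonant terms by suprema of Fourier coefficients goes back to \cite{Bour94}. Playing the mass against the slow growth of the wave part is the idea of \cite{CHT}. The gain from a smooth frequency weight on resonant interactions is also used in \cite{Kish}. Frequency windows with a scale parameter appear in work of Oh and Wang \cite{OW} on the cubic Schr\"odinger equation, and local conservation laws were used for infinite lattice systems in \cite{LLL}.

We now define the data. For $\gamma\ge0$ let
\[ \|f\|_{\cS^\gamma}^2=\sup_k\ \jb k\sum_{|j-k|\le\jb k^\gamma}|\hat f(j)|^2,\qquad
\cZ^\gamma=\cS^\gamma\times\FL^{-\gamma,\infty}\times\FL^{-\gamma,\infty}, \]
where the wave components are real and have mean zero. For $\gamma<1$ the space $\cS^\gamma$ contains $H^{\frac12}$ and $\FL^{\frac{1+\gamma}2,\infty}$. In particular
\[ \cZ^0=\FL^{\frac12,\infty}\times\FL^{0,\infty}\times\FL^{0,\infty}. \]
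For data in $\cZ^\gamma$, a \emph{solution of class $\gamma$} is a solution of \eqref{F} such that, on each compact subinterval $I$ of its lifespan,
\begin{equation}\label{class}
\sup_{t\in I}\|u(t)\|_{\cS^\gamma}+\sup_k\,\jb k^{\frac12-\gamma}\|a_k\|_{H^{5/8}(I)}+\sup_{m,\sigma}\|b^\sigma_m-b^\sigma_m(0)\|_{H^{5/8}(I)}<\infty .
\end{equation}
The estimates of Section \ref{sec:local} show that, under \eqref{class}, the series in \eqref{F} converge unconditionally in $H^{-3/8}(I)$, with polynomial bounds in $k$ and $m$. Thus \eqref{ZS} holds in the sense of distributions, with $nu$ and $\partial_x|u|^2$ defined as limits under Fourier truncation. Our main result is the following.

\begin{thm}\label{main}
Let $0\le\gamma\le\frac1{16}$. For every datum in $\cZ^\gamma$, the system \eqref{ZS} has a unique global solution of class $\gamma$. Moreover:
\begin{enumerate}[(i)]
\item If the datum has norm at most $A$, then $\|(u,n^\pm)(t)\|_{\cZ^\gamma}\le C(T,A)$ for $|t|\le T$.
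\item If a bounded sequence of data in $\cZ^\gamma$ converges in the sense of distributions, then the solutions converge in the sense of distributions, locally uniformly in time, to the solution with the limiting datum. In particular, each solution is a limit of smooth solutions.
\item If $\gamma=0$, then for each $t\in\R$ the flow map is a real-analytic diffeomorphism of $\cZ^0$.
\end{enumerate}
\end{thm}

The space $\cZ^0$ contains $H^{\frac12}\times L^2\times L^2$ and all the data in \eqref{comp}. It also allows $u_0=|x|^{-1/2}$, which has infinite mass, together with wave data that are measures.

The space $\cZ^0$ cannot be enlarged in (iii). Put $e_k=e^{ikx}$. Call a Banach space $E$ of distributions on $\T$ \emph{admissible} if it contains every $e_k$ and, uniformly in $k$ and $f$,
\[ |\hat f(k)|\,\|e_k\|_E\lesssim\|f\|_E,\qquad \|e_{-k}\|_E+\|e_{k+1}\|_E\lesssim\|e_k\|_E .\]
The Sobolev, Besov, Triebel-Lizorkin and Fourier-Lebesgue spaces are admissible.

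\begin{prop}\label{maximal}
Let $E$ and $F$ be admissible, and let $F_0$ be the space of real mean-zero elements of $F$. Suppose that for some $t\neq0$ the time-$t$ map of \eqref{ZS} agrees, on trigonometric polynomials, with a $C^2$ map from a neighborhood of $0$ in $E\times F_0\times F_0$ into this space. Then $E\hookrightarrow\FL^{\frac12,\infty}$ and $F\hookrightarrow\FL^{0,\infty}$.
\end{prop}

\begin{remark}
We have not optimized the number $\frac1{16}$. Any positive number would suffice for white noise. The constant $C(T,A)$ given by the proof is triply exponential in $T$, so we do not recover the polynomial bounds that \cite{Comp} obtains in the smaller class \eqref{comp}.
\end{remark}

For $\frac12<\alpha\le1$, define
\[ \cG_\alpha=\bigcap_{\delta>0}\ \FL^{\alpha-\delta,\infty}\times\FL^{-\delta,\infty}\times\FL^{-\delta,\infty}. \]
The Gibbs measure is absolutely continuous with respect to a Gaussian measure for which $\hat u(k)$ and $\hat{n^\pm}(m)$ have variances comparable to $\jb k^{-2}$ and $1$. Hence $\cG_1$ has full Gibbs measure, and the next statement is a deterministic form of the global existence in Theorem \ref{BourThm}.

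\begin{cor}\label{gibbs}
Let $\frac12<\alpha\le1$. Every datum in $\cG_\alpha$ gives a global solution, which remains in $\cG_\alpha$ for all time.
\end{cor}

Finally, consider the Gaussian data of regularity $H^{s-}\times H^{r-}$ given by
\[ u_0=\sum_k\frac{g_k}{\jb k^{s+\frac12}}e^{ikx},\qquad n_0^\pm=\sum_{m\ne0}\frac{g^\pm_m}{\jb m^{r+\frac12}}e^{imx}, \]
where $g_k$ and $g_m^\pm=\overline{g^\pm_{-m}}$ are standard complex Gaussian variables.

\begin{cor}
These data almost surely give a global solution if $s>0$ and $r>-\frac12-\min\{2s,\frac1{16}\}$.
\end{cor}

Indeed, choose $\gamma\in[0,\frac1{16}]$ with $-r-\frac12<\gamma<2s$. Almost surely the Gaussian variables grow more slowly than any power, and then the datum lies in $\cZ^\gamma$.

We end this section with the norms used in the proof. Let $\kappa\in\{1,4,16,\dots\}$. Unless we say otherwise, constants are independent of $\kappa$. Divide $\Z$ into \emph{blocks} $I_\mu=\Z\cap[\mu\kappa,(\mu+1)\kappa)$, $\mu\in\Z$, and divide each block into \emph{cells} $Q$ of $\sqrt\kappa$ consecutive integers. Set
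\[ \rho(k)=1+\frac{|k|}\kappa,\qquad d(k)=\Bigl(1+\frac{|k|}{\kappa^2}\Bigr)^\gamma,\qquad d_\mu=d(\mu\kappa),\qquad d_{\mu\nu}=d_\mu+d_\nu .\]
Note that $d_\mu\le\jb\mu^\gamma$, and that $d\equiv1$ when $\gamma=0$. Fix a smooth $\psi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For integers $K\ge0$ put
\[ w_K(k)=\psi\Bigl(\frac{k^2-K^2}{\kappa^2d(K)\rho(K)}\Bigr),\qquad E_K(a)=\sum_kw_K(k)|a_k|^2 .\]
At a fixed time we use the norms
\[ \|a\|_S^2=\sup_K\rho(K)E_K(a),\qquad
\|c\|_Y=\sup_{\mu,\sigma}\ \frac1{d_\mu}\biggl(\sum_{Q\subset I_\mu}\Bigl(\sum_{m\in Q}|c^\sigma_m|\Bigr)^2\biggr)^{\frac12}. \]
We have $w_K(k)=1$ if $||k|-K|\le\kappa d(K)/3$, and $w_K(k)=0$ if $||k|-K|>4\kappa d(K)$. For any fixed $C\ge1$, the functions $\rho$ and $d$ vary by bounded factors on the window $||k|-K|\le C\kappa d(K)$. Hence replacing $w_K$ by the indicator of this window gives a norm equivalent to that of $S$. The window meets $O(d(K))$ blocks, so
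\begin{equation}\label{Sblocks}
\sup_\mu\,\jb\mu\sum_{k\in I_\mu}|a_k|^2\lesssim\|a\|_S^2\lesssim\sup_\mu\,\jb\mu d_\mu\sum_{k\in I_\mu}|a_k|^2 .
\end{equation}

For functions of time we define
\[ \|f\|_{\cX}=\|\Lambda\hat f\|_{L^2},\quad \Lambda(\tau)=\jb\tau\jb{\tau/\kappa}^{-\frac38},\qquad
\|f\|_{\cN}=\|h^{-1}\hat f\|_{L^2},\quad h(\tau)=\jb{\tau/\kappa}^\theta . \]
We take $\theta=0.37$ unless another value is named. For functions on $[-1,1]$, the same symbols denote the restriction norms. The weight $\Lambda$ is increasing in $|\tau|$ and doubling, and $\jb\tau^{5/8}\le\Lambda(\tau)\le\jb\tau$. Thus $\Lambda(\tau+\tau')\lesssim\Lambda(\tau)+\Lambda(\tau')$ and $\|\hat f\|_{L^1}\lesssim\|f\|_\cX$. On $[-1,1]$ we therefore have
\begin{equation}\label{basic}
\|f\|_{L^\infty}\lesssim\|f\|_\cX\lesssim\|f\|_{H^1},\qquad \|fg\|_\cX\lesssim\|f\|_\cX\|g\|_\cX,\qquad
\Bigl\|\int_0^{\,\cdot}f\Bigr\|_\cX\lesssim\|f\|_\cN\lesssim\|f\|_{L^2}.
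\end{equation}
For the bound on the primitive, split $f$ at $|\tau|=1$. The low part has a primitive in $H^1([-1,1])$, and on the high part $\Lambda(\tau)/|\tau|\lesssim1/h(\tau)$. The solution norms on $[-1,1]$ are
\[ \|a\|_X=\sup_{[-1,1]}\|a\|_S+\sup_\mu\frac{\jb\mu^{\frac12}A_\mu}{d_\mu},\quad\text{where }A_\mu^2=\sum_{k\in I_\mu}\|a_k\|_\cX^2,\qquad
\|c\|_Z=\sup_{\mu,\sigma}\sum_{m\in I_\mu}\|c^\sigma_m\|_\cX . \]
Note that $\sup_{[-1,1]}\|c\|_Y\lesssim\|c\|_Z$.

\section{Proof of Theorem \ref{main}}

From now on $s$ denotes the rescaled time $s=\kappa t$, and a dot denotes $\partial_s$. With $c=b/\kappa$ and $\omega=\Omega/\kappa$, the system \eqref{F} reads
\begin{equation}\label{R}
i\dot a_k=\sum_\sigma\sum_{j\ne k}c^\sigma_ma_je^{i\omega s},\qquad
i\dot c^\sigma_m=\frac{\sigma m}{2\kappa^2}\sum_{k-j=m}a_k\overline{a_j}e^{-i\omega s}.
\end{equation}
A change of the time origin multiplies each $a_k$ and $c_m^\sigma$ by a unimodular constant, which does not affect our norms. For fixed $\kappa$, the norm $\|a\|_S+\|c\|_Y$ is equivalent to that of $\cZ^\gamma$, and $\|a\|_X+\|c-c(0)\|_Z$ is equivalent to the quantity in \eqref{class}.

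The local theory is Proposition \ref{local} below. It says that solutions of class $\gamma$ are unique. It also says that if $\eps$ is small and
\begin{equation}\label{hyp}
\|a(0)\|_S^2\le M\le\eps^2\sqrt\kappa,\qquad \|c(0)\|_Y\le\eps,
\end{equation}
then the solution exists for $|s|\le1$ and satisfies
\begin{equation}\label{conc}
\|a\|_X^2\lesssim M,\qquad \|c-c(0)\|_Z\lesssim\frac M{\sqrt\kappa},\qquad
\sup_{K,\,|s|\le1}\rho(K)\bigl|E_K(a(s))-E_K(a(0))\bigr|\lesssim\eps M .
\end{equation}
The increments in \eqref{conc} are too large to be summed over $\kappa$ intervals. The next result, proved in Section \ref{sec:growth}, shows that they are much smaller after averaging in time. Fix $\phi\in C_c^\infty((-1,1))$ with $\phi\ge0$ and $\int\phi=1$.

\begin{prop}\label{growth}
Under the assumption \eqref{hyp}, the local solution satisfies
\[ \sup_K\rho(K)\Bigl|\int\phi\,\partial_sE_K(a)\,ds\Bigr|\lesssim\frac M\kappa,\qquad
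\sup_{q,\sigma}\sum_{m\in I_q}\Bigl|\int\phi\,\dot c_m^\sigma\,ds\Bigr|\lesssim\frac M\kappa . \]
\end{prop}

The constants here and in \eqref{conc} do not depend on $\eps$. We now fix a sufficiently small absolute constant $\eps$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\ge1$ bound the norm of the datum, and let $T>0$. By the symmetry $(u,n^\pm)(t)\mapsto(\bar u,n^\mp)(-t)$, it suffices to work on $[0,T]$. Write $y_\kappa(t)=\|b(t)/\kappa\|_Y$, where $Y$ is taken at scale $\kappa$.

\medskip\noindent\emph{Step 1: dependence of the norms on $\kappa$.} We claim that, for $L\in\{4,16,\dots\}$,
\begin{equation}\label{scale}
\|a(0)\|_S^2\lesssim A^2\log(2\kappa),\qquad y_{L\kappa}(t)\lesssim L^{-\frac18}y_\kappa(t).
\end{equation}
If $K\lesssim\kappa$, then $\rho(K)E_K(a(0))\lesssim A^2\sum_{|k|\lesssim\kappa}\jb k^{-1}$. If $K\gg\kappa$, the support of $w_K$ is covered by $O(1+\kappa d(K)K^{-\gamma})=O(\kappa)$ intervals of length $K^\gamma$. Each has mass $O(A^2/K)$, and $\rho(K)\lesssim K/\kappa$. This proves the first bound.

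A cell at scale $L\kappa$ is a union of $L^{1/2}$ cells at scale $\kappa$, and a block is a union of $L$ blocks. The weight $d$ decreases by at most a factor $L^{2\gamma}$. By Cauchy-Schwarz,
\[ y_{L\kappa}\lesssim L^{-1}L^{\frac14}L^{\frac12}L^{2\gamma}y_\kappa\le L^{-\frac18}y_\kappa , \]
which is the second bound.

Fix $L$ so that $y_{L\kappa}\le\frac12y_\kappa$ always holds. Define
\[ M_\kappa=C_1e^{C_1T}A^2\log(2\kappa), \]
where $C_1$ is a large absolute constant. Since $y_1(0)\lesssim A$, we can choose $\kappa_0=\kappa_0(T,A)$ so that
\[ y_{\kappa_0}(0)\le\eps/2,\qquad M_\kappa\le\eps^3\sqrt\kappa\quad\text{for all }\kappa\ge\kappa_0 . \]

\medskip\noindent\emph{Step 2: bounds at a fixed scale.} Let $\kappa\ge\kappa_0$. Suppose the solution exists for $0\le s\le s_1\le\kappa T$, and that $\|c(s)\|_Y\le\eps$ there. We claim that, for $0\le s'\le s\le s_1$,
\begin{equation}\label{apriori}
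\|a(s)\|_S^2\le M_\kappa,\qquad \|c(s)-c(s')\|_Y\le C_2M_\kappa\Bigl(\frac{s-s'}\kappa+\frac1{\sqrt\kappa}\Bigr),
\end{equation}
with an absolute constant $C_2$.

Assume first that $\|a(s)\|_S^2\le\eps^2\sqrt\kappa$ on $[0,s_1]$. Then \eqref{hyp} holds at each $s\in[0,s_1]$ with $M=\|a(s)\|_S^2$. By uniqueness, the local solutions extend the given one to $[-1,s_1+1]$. Let $\widetilde E_K(s)=\int\phi(s')E_K(a(s+s'))\,ds'$. By \eqref{conc} and Proposition \ref{growth},
\[ \rho(K)|\widetilde E_K(s)-E_K(a(s))|\le C\eps\|a(s)\|_S^2,\qquad \rho(K)|\partial_s\widetilde E_K(s)|\le\frac C\kappa\|a(s)\|_S^2 . \]
Integrating and taking the supremum over $K$, we get
\[ (1-C\eps)\|a(s)\|_S^2\le(1+C\eps)\|a(0)\|_S^2+\frac C\kappa\int_0^s\|a(s')\|_S^2\,ds'. \]
Gronwall's inequality and \eqref{scale} give the first bound in \eqref{apriori}.

Now average $c$ against $\phi$ in the same way. By \eqref{conc}, the average differs from $c$ by $O(M_\kappa/\sqrt\kappa)$ in $\ell^1(I_q)$, for every $q$. By Proposition \ref{growth}, its derivative is $O(M_\kappa/\kappa)$ in $\ell^1(I_q)$. The supremum of these $\ell^1$ norms dominates the $Y$ norm, so the second bound follows.

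The extra assumption is removed by induction in steps of length one. Indeed, if $\|a\|_S^2\le M_\kappa$ up to time $s$, then \eqref{conc} gives $\|a\|_S^2\le CM_\kappa\le\eps^2\sqrt\kappa$ up to time $s+1$.

\medskip\noindent\emph{Step 3: iteration over scales.} Suppose the solution exists and $y_\kappa\le\eps/2$ on $[0,t_0]$, where $t_0\le T$. We claim that it exists, with $y_\kappa\le\eps$, on $[0,t_1]$, where
\[ t_1=\min\Bigl\{T,\ t_0+\frac\eps{4C_2M_\kappa}\Bigr\}. \]
Suppose this is known on $[0,t]$ for some $t\in[t_0,t_1]$. Then \eqref{apriori} gives $\|a\|_S^2\le M_\kappa$ and $y_\kappa\le\frac34\eps+C_2\eps^3$ at time $t$. The local theory extends the solution to time $t+1/\kappa$ and changes $y_\kappa$ by $O(\eps^3)$. So the claim follows after finitely many steps.

By the choice of $L$, we now have $y_{L\kappa}\le\eps/2$ on the whole interval $[0,t_1]$. We may therefore repeat the argument at scale $L\kappa$. Step 2 always refers back to the datum at time zero, so the constant $A$ in $M_\kappa$ does not change. Start from $\kappa_0$ and $t_0=0$. Since
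\[ \sum_{l\ge0}\frac1{M_{L^l\kappa_0}}=\frac1{C_1e^{C_1T}A^2}\sum_{l\ge0}\frac1{\log(2\kappa_0)+l\log L}=\infty , \]
we reach time $T$ at a scale $\kappa$ which depends only on $T$ and $A$. At that scale, \eqref{apriori} and \eqref{conc} prove (i). They also bound the quantity \eqref{class} on $[0,T]$ in terms of $T$ and $A$.

\medskip\noindent\emph{Step 4: dependence on the data.} In the setting of (ii), the bounds \eqref{class} are uniform along the sequence. Since $H^{5/8}\subset C^{1/8}$, every subsequence has a further subsequence along which each $a_k$ and $b_m^\sigma$ converges locally uniformly. The limit satisfies \eqref{class}. The estimates of Sections \ref{sec:schr} and \ref{sec:wave} bound the tails of each series in \eqref{F} by the tails of a fixed convergent series, so the limit solves \eqref{F}. Uniqueness now gives (ii).

For (iii), the time-$t$ map is, near any datum, a composition of finitely many local flow maps, and these are analytic by Proposition \ref{local}. Its inverse is the time-$(-t)$ map.
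\end{proof}

\section{Local Theory Result}\label{sec:local}

\begin{prop}\label{local}
There is an absolute constant $\eps_0>0$ with the following property. If $\eps\le\eps_0$ and \eqref{hyp} holds, then \eqref{R} has a solution on $[-1,1]$ which satisfies \eqref{conc}. If $\gamma=0$, it depends real-analytically on the datum. For arbitrary data in $\cZ^\gamma$, solutions of class $\gamma$ are unique.
\end{prop}

We write \eqref{R} as
\[ i\dot a=J(c)a+B(c,a),\qquad i\dot c=R(a,a)+D(a,a). \]
Here $B$ and $D$ collect the terms with $p\neq0$. The resonant terms are
\[ (J(c)a)_k=\sum_\sigma c^\sigma_{2k-\sigma}a_{\sigma-k},\qquad
R(a,\tilde a)^\sigma_m=\frac{\sigma m}{2\kappa^2}\,a_{\frac{\sigma+m}2}\,\overline{\tilde a_{\frac{\sigma-m}2}}\quad(m\text{ odd}), \]
and $R^\sigma_m=0$ for even $m$. All wave sequences satisfy $c^\sigma_{-m}=\overline{c^\sigma_m}$, so $J(c)$ is a Hermitian matrix.

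\subsection{Resonant case}

The map $k\mapsto\sigma-k$ changes $|k|$ by one, and $|c^\sigma_m|\lesssim d(m)\|c\|_Y$. Hence
\begin{equation}\label{Jb}
\|J(c)a\|_S\lesssim\|c\|_Y\|da\|_S,\qquad \|d^{-1}J(c)a\|_S\lesssim\|c\|_Y\|a\|_S,\qquad \|J(c)a\|_S\lesssim\sup_{m,\sigma}|c_m^\sigma|\,\|a\|_S .
\end{equation}
When $\gamma>0$ the operator $J(c)$ may be unbounded on $S$, but its flow is bounded.

\begin{lem}\label{lin}
Suppose that $c(s)$ has continuous entries with $|c_m^\sigma(s)|\le Hd(m)$. Then
\begin{equation}\label{Jflux}
\rho(K)\Bigl|\Im\sum_kw_K(k)(J(c)z)_k\overline{z_k}\Bigr|\lesssim\frac H\kappa\|z\|_S^2 .
\end{equation}
Let $z(0)\in S$, and let $F(s)$ be bounded in $S$ with continuous entries. Then $i\dot z=J(c)z+F$ has a unique solution which is bounded in $S$ on $[-1,1]$, and for $\delta\le1$,
\[ \sup_{|s|\le\delta}\|z(s)\|_S\lesssim e^{CH}\Bigl(\|z(0)\|_S+\delta\sup_{|s|\le\delta}\|F(s)\|_S\Bigr). \]
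The same holds if the weight $\rho(K)$, in \eqref{Jflux} and in front of $E_K$ in the norm of $S$, is replaced by $\rho(K)^{2\alpha}$ with $\frac12\le\alpha\le1$.
\end{lem}

\begin{proof}
Since $J$ is Hermitian, the imaginary part in \eqref{Jflux} equals
\[ \frac12\sum_\sigma\sum_{k+j=\sigma}\bigl(w_K(k)-w_K(j)\bigr)\Im(c^\sigma_mz_j\overline{z_k}). \]
In a nonzero term, $k$ or $j$ lies in the support of $w_K$. Then $|k^2-j^2|=|m|\lesssim\kappa\rho(K)$, so
\[ |w_K(k)-w_K(j)|\lesssim\frac1{\kappa d(K)},\qquad |c^\sigma_m|\lesssim Hd(K). \]
Cauchy-Schwarz on a slightly larger window gives \eqref{Jflux}. Consequently a bounded solution satisfies
\[ \rho(K)|\partial_sE_K(z)|\lesssim H\kappa^{-1}\|z\|_S^2+\|z\|_S\|F\|_S . \]
We integrate, take the supremum in $K$, and apply Gronwall's inequality. This gives the stated bound, and uniqueness.

For existence, truncate $c$ to $|m|\le N$, so that $J$ becomes a finite matrix. The bound is uniform in $N$. Each equation involves only two other modes, so we can pass to the limit entry by entry using the Arzel\`a-Ascoli theorem. The proof with the weight $\rho(K)^{2\alpha}$ is identical.
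\end{proof}

For $m\in I_q$, the indices $\frac{\sigma\pm m}2$ lie in $O(1)$ blocks $I_\mu$, with $\jb\mu\approx\jb q$. Also $|m|\lesssim\kappa\jb q$. By Cauchy-Schwarz and \eqref{Sblocks}, at each time
\begin{equation}\label{Rb}
\sum_{m\in I_q}|R(a,\tilde a)^\sigma_m|\lesssim\kappa^{-1}\|a\|_S\|\tilde a\|_S .
\end{equation}
The $\ell^2(I_q)$ norm obeys the same bound. Integrating its square in time and using Cauchy-Schwarz in $m$, we get
\begin{equation}\label{Rb2}
\sum_{m\in I_q}\|R(a,\tilde a)^\sigma_m\|_{L^2}\lesssim\kappa^{-\frac12}\|a\|_X\|\tilde a\|_X .
\end{equation}

\subsection{A counting lemma}

The nonresonant terms are handled by a weighted form of the Cauchy-Schwarz and counting argument of \cite{Bour93}.

\begin{lem}\label{sieve}
Let $0\le\theta<\frac38$, and let $\lambda_j$ be real numbers. Suppose the index set is divided into parts $P$ with weights $\pi_P>0$, and that for all $\tau\in\R$ and $N\ge1$,
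\begin{equation}\label{count}
\sum\bigl\{\pi_P:\ |\lambda_j-\tau|\le N\text{ for some }j\in P\bigr\}\lesssim\min\{N,\sqrt{\kappa N}\}.
\end{equation}
Then
\[ \Bigl\|\sum_jf_je^{i\lambda_js}\Bigr\|_\cN^2\lesssim\sum_P\frac1{\pi_P}\Bigl(\sum_{j\in P}\frac{\|f_j\|_\cX}{h(\lambda_j)}\Bigr)^2 . \]
\end{lem}

\begin{proof}
Let $g=h^2/\Lambda^2$ and $\varphi_j=\Lambda|\hat{f_j}|$. We have $h(\lambda_j)\le h(\tau)h(\tau-\lambda_j)$. Hence Cauchy-Schwarz over the parts gives
\[ \frac1{h(\tau)^2}\Bigl(\sum_j|\hat{f_j}(\tau-\lambda_j)|\Bigr)^2\le
\Bigl(\sum_P\pi_P\sup_{j\in P}g(\tau-\lambda_j)\Bigr)\sum_P\frac1{\pi_P}\Bigl(\sum_{j\in P}\frac{\varphi_j(\tau-\lambda_j)}{h(\lambda_j)}\Bigr)^2 . \]
By \eqref{count}, the first factor is bounded by a constant times
\[ \sum_{N\ge1\text{ dyadic}}\min\{N,\sqrt{\kappa N}\}\,N^{-2}\jb{N/\kappa}^{2\theta+\frac34}\lesssim1, \]
because $2\theta+\frac34<\frac32$. Now integrate in $\tau$ and use Minkowski's inequality.
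\end{proof}

We need \eqref{count} in three situations, with $\sigma$ fixed.
\begin{enumerate}[(a)]
\item The index $k$ is fixed and $\lambda_j=\omega$. The parts are the cells $Q$, with $\pi_Q=1$.
\item The index $k$ is fixed and $\lambda_j=\omega$. The parts are single points, with $\pi_j=\min\{1,(|j|+\sqrt\kappa)/\kappa\}$.
\item The index $m\ne0$ is fixed and $\lambda_j=-\omega$. The parts are single points, with
\[ \pi_j=\min\Bigl\{1,\frac{|m|}\kappa\Bigr\}\Bigl(1+\frac{|p|}{|m|+\kappa}\Bigr)^{-\frac12}. \]
\end{enumerate}
In (a) and (b), the condition $|\lambda_j-\tau|\le N$ confines $j^2-\sigma j$ to an interval of length $2\kappa N$. So $j$ lies in at most two intervals of length $O(\sqrt{\kappa N})$. These meet $O(\sqrt N)$ cells, which settles (a). It also gives the bound $\sqrt{\kappa N}$ in (b). Next, $j^2-\sigma j$ is monotone on each side of $\sigma/2$, with increments $2j+1-\sigma$. After discarding $O(1)$ values of $j$, we therefore have $\sum|j|\lesssim\kappa N$. Thus $\sum\pi_j\lesssim1+N+\sqrt N$, which settles (b).

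In (c), the frequencies form an arithmetic progression with step $2|m|/\kappa$. The number of relevant $j$ is at most $N'=1+\kappa N/|m|$, and
\[ \sum\pi_j\lesssim\min\Bigl\{1,\frac{|m|}\kappa\Bigr\}\min\Bigl\{N',\sqrt{N'(|m|+\kappa)}\Bigr\}. \]
If $|m|\ge\kappa N$, this is $O(1)$. Otherwise $N'\approx\kappa N/|m|$, and \eqref{count} again follows.

We also record the size of the phase. Let $k\in I_\mu$, $j\in I_\nu$ and $mp\ne0$. Put
\[ \zeta=\frac{|\omega|}\kappa=\frac{|mp|}{\kappa^2},\qquad \Delta_{\mu\nu}=\jb{|\mu|-|\nu|}. \]
Since $|m|\approx\jb{k-j}$ and $|p|\approx\jb{k+j}$, we have
\begin{equation}\label{phase}
\kappa^2\zeta\approx\jb{|k|-|j|}\jb{|k|+|j|}.
\end{equation}
Let $\varrho=1+(|k|+|j|)/\kappa^2$, so that $d_{\mu\nu}\approx\varrho^\gamma$. Then $1+\zeta\gtrsim\varrho$. If $\Delta_{\mu\nu}>4$, then $||k|-|j||\gtrsim\kappa\Delta_{\mu\nu}$, and so
\begin{equation}\label{far}
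\zeta\gtrsim\Delta_{\mu\nu}\bigl(\jb\mu+\jb\nu\bigr).
\end{equation}
In every case, then, $1+\zeta\gtrsim\Delta_{\mu\nu}\max\{\Delta_{\mu\nu},\varrho\}$. Since $7\gamma\le2\theta$ and $4\theta-7\gamma>1.04$, we obtain
\begin{equation}\label{kernel}
d_{\mu\nu}^7\,h(\omega)^{-2}\lesssim\Delta_{\mu\nu}^{-1-\eta},\qquad \eta=0.04 .
\end{equation}

\subsection{Nonresonant Schr\"odinger terms}\label{sec:schr}

For nonnegative sequences $\beta$ and $F$ we have
\begin{equation}\label{young}
\sum_{k\in I_\mu}\sum_{Q\subset I_\nu}\Bigl(\sum_{j\in Q}\beta_{k-j}F_j\Bigr)^2\lesssim d_{\mu\nu}^2\|\beta\|_Y^2\sum_{j\in I_\nu}F_j^2 .
\end{equation}
Indeed, fix cells $Q'\subset I_\mu$ and $Q\subset I_\nu$. By Young's inequality, their contribution is at most
\[ \Bigl(\sum_{m\in Q'-Q}\beta_m\Bigr)^2\sum_{j\in Q}F_j^2 . \]
The set $Q'-Q$ lies in two cells. As $Q'$ varies, these cells stay within two blocks, and each occurs at most twice. Summing over $Q'$ and then over $Q$ gives \eqref{young}.

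Now let $c=c^0+c'$ with $c^0$ constant in time, and let $\beta_m^\sigma=\|c^\sigma_m\|_\cX$. Then $\|\beta\|_Y\lesssim\|c^0\|_Y+\|c'\|_Z$. Apply Lemma \ref{sieve} in case (a) to $f_j=c^\sigma_ma_j$. By \eqref{basic}, \eqref{young} and \eqref{kernel},
\[ d_\mu^3\sum_{k\in I_\mu}\|B(c,a)_k\|_\cN^2\lesssim\|\beta\|_Y^2\sum_\nu\Delta_{\mu\nu}^{-1-\eta}\frac{A_\nu^2}{d_\nu^2}
\lesssim\|\beta\|_Y^2\|a\|_X^2\sum_\nu\Delta_{\mu\nu}^{-1-\eta}\jb\nu^{-1}. \]
Splitting at $|\nu|=|\mu|/2$ shows that the last sum is $O(\jb\mu^{-1})$. By \eqref{basic} and \eqref{Sblocks}, the primitive $G=-i\int_0^sB(c,a)$ therefore satisfies
\begin{equation}\label{Gb}
\|G\|_X+\sup_{|s|\le1}\|dG(s)\|_S\lesssim\bigl(\|c^0\|_Y+\|c'\|_Z\bigr)\|a\|_X .
\end{equation}

\subsection{Nonresonant wave terms}\label{sec:wave}

Normalize $\|a\|_X=\|\tilde a\|_X=1$. Since $m^2\max\{1,\kappa/|m|\}\le\kappa^2\rho(m)^2$, Lemma \ref{sieve} in case (c) gives
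\[ \|D(a,\tilde a)_m^\sigma\|_\cN^2\lesssim\frac{\rho(m)^2}{\kappa^2}\sum_{\substack{k-j=m\\p\ne0}}\Bigl(1+\frac{|p|}{|m|+\kappa}\Bigr)^{\frac12}\frac{\|a_k\|_\cX^2\|\tilde a_j\|_\cX^2}{h(\omega)^2}. \]
Sum over $m\in I_q$ and use \eqref{kernel}. This yields
\[ \sum_{m\in I_q}\|D(a,\tilde a)_m^\sigma\|_\cN^2\lesssim\frac{\jb q^2}{\kappa^2}\sum_{|\mu-\nu-q|\le1}\Bigl(1+\frac{\jb{\mu+\nu}}{\jb q}\Bigr)^{\frac12}\frac{\Delta_{\mu\nu}^{-1-\eta}}{\jb\mu\jb\nu}. \]
Here $\Delta_{\mu\nu}\approx\min\{\jb q,\jb{\mu+\nu}\}$. We show that the last sum is $O(\jb q^{-2})$.

Suppose first that $\jb{\mu+\nu}\le10\jb q$. By symmetry we may assume $|\mu|\ge|\nu|$, so that $\jb\mu\gtrsim\jb q$. These terms contribute at most a constant times
\[ \jb q^{-1}\sum_\nu\jb{2\nu+q}^{-1-\eta}\jb\nu^{-1}\lesssim\jb q^{-2}. \]
In the remaining terms $\jb\mu\approx\jb\nu\approx\jb{\mu+\nu}$. They contribute at most a constant times
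\[ \jb q^{-\frac32-\eta}\sum_{\jb\nu\gtrsim\jb q}\jb\nu^{-\frac32}\lesssim\jb q^{-2}. \]
By Cauchy-Schwarz in $m$, we conclude that
\begin{equation}\label{Db}
\sum_{m\in I_q}\|D(a,\tilde a)^\sigma_m\|_\cN\lesssim\kappa^{-\frac12}\|a\|_X\|\tilde a\|_X .
\end{equation}

\subsection{The contraction}

\begin{proof}[Proof of Proposition \ref{local}]
Let $(a^0,c^0)$ be the datum. We may assume $M>0$. Given $(a,c')\in X\times Z$, put $G=-i\int_0^sB(c^0+c',a)$. Let $z$ be the solution, given by Lemma \ref{lin}, of
\[ i\dot z=J(c^0)z+J(c^0)G+J(c')a,\qquad z(0)=a^0 . \]
Define
\[ \Phi_1=z+G,\qquad \Phi_2=-i\int_0^s\bigl(R(a,a)+D(a,a)\bigr). \]
The sequence $\Phi_2$ satisfies the reality condition. A pair $(a,c')$ is a fixed point of $\Phi=(\Phi_1,\Phi_2)$ exactly when $(a,c^0+c')$ solves \eqref{R} with the given datum.

By Lemma \ref{lin}, \eqref{Jb} and \eqref{Gb},
\[ \sup_{|s|\le1}\bigl(\|z\|_S+\|d^{-1}\dot z\|_S\bigr)\lesssim\|a^0\|_S+(\eps+\|c'\|_Z)\|a\|_X . \]
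The left side controls $\|z\|_X$, because $\|z_k\|_\cX\lesssim\|z_k\|_{H^1}$. Together with \eqref{Rb2} and \eqref{Db}, this gives
\[ \|\Phi_1\|_X\le C\|a^0\|_S+C(\eps+\|c'\|_Z)\|a\|_X,\qquad \|\Phi_2\|_Z\le C\kappa^{-\frac12}\|a\|_X^2 . \]
The map $\Phi$ is a polynomial of degree two, so the corresponding difference estimates hold as well. Recall that $M\kappa^{-1/2}\le\eps^2$. For small $\eps$, the map $\Phi$ sends the set
\[ \|a\|_X\le2C\sqrt M,\qquad \|c'\|_Z\le\eps \]
strictly inside itself. Its Lipschitz constant there is $O(\sqrt\eps)$ in the norm $M^{-1/2}\|a\|_X+\eps^{-1/2}\|c'\|_Z$. The fixed point satisfies the first two bounds in \eqref{conc}.

For the third bound, let $z^0$ solve $i\dot z^0=J(c^0)z^0$ with $z^0(0)=a^0$. The estimates above give $\|a(s)-z^0(s)\|_S\lesssim\eps\sqrt M$. By \eqref{Jflux}, we also have $\rho(K)|E_K(z^0(s))-E_K(a^0)|\lesssim\eps M$. These two facts complete the proof of \eqref{conc}.

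Suppose $\gamma=0$. Then a perturbation of $c^0$ in $Y$ is a time-independent element of $Z$, and we may add it to $\Phi_2$ instead of changing $c^0$. For small perturbations of $(a^0,c^0)$ we obtain a uniform contraction which is polynomial in the unknowns and the parameters. Its fixed point is real-analytic in the parameters, by the implicit function theorem.

For uniqueness take $\kappa=1$. By Lemma \ref{lin}, two solutions of class $\gamma$ with the same datum are both fixed points of $\Phi$ on a short interval $[0,\delta]$. On that interval we have the standard estimate \cite[Lemma 2.1]{GTV}
\[ \Bigl\|\int_0^sf\Bigr\|_{H^{5/8}}\lesssim\delta^{\frac38-\theta}\|f\|_{H^{-\theta}} . \]
Use this for the differences of $G$, $z$ and $\Phi_2$, together with the factor $\delta$ in Lemma \ref{lin}. The estimates above then bound the $X\times Z$ distance between the solutions by $C\delta^{3/8-\theta}$ times itself, where $C$ depends on their norms and on the datum. Hence they agree for small $\delta$. The same holds backward in time, and a continuation argument finishes the proof.
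\end{proof}

\section{Proof of Proposition \ref{growth}}\label{sec:growth}

The gain comes from the smooth cut-off $\phi$, which lets us extract the full factor $\Lambda(\omega)^{-1}$ from each nonresonant term. For $mp\neq0$ and fixed $\sigma$, write
\[ \mathcal I_{kj}=\Bigl|\int\phi\,a_j\overline{a_k}e^{i\omega s}\,ds\Bigr| . \]

\begin{lem}\label{dual}
Let $x_{kj}\ge0$ be supported on the pairs in $I_\mu\times I_\nu$ with $mp\ne0$. Take the parts and weights of case (a) or of case (b). Suppose that both $x$ and its transpose satisfy
\[ \sum_k\sum_P\frac1{\pi_P}\Bigl(\sum_{j\in P}x_{kj}F_j\Bigr)^2\le H^2\sum_jF_j^2\qquad\text{for all }F\ge0 . \]
Then $\sum_{k,j}x_{kj}\Lambda(\omega)\,\mathcal I_{kj}\lesssim HA_\mu A_\nu$.
\end{lem}

\begin{proof}
Let $f_j=\phi a_j$, and let $g_k$ be an extension of $a_k$ to $\R$ with comparable norm. By Plancherel's theorem,
\begin{equation}\label{planch}
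\Lambda(\omega)\Bigl|\int f_j\overline{g_k}e^{i\omega s}\,ds\Bigr|\lesssim\int\bigl(\Lambda(\tau)+\Lambda(\tau-\omega)\bigr)|\hat{f_j}(\tau-\omega)||\hat{g_k}(\tau)|\,d\tau .
\end{equation}
The terms containing $\Lambda(\tau)$ contribute at most
\[ \sum_{k\in I_\mu}\|g_k\|_\cX\Bigl\|\sum_jx_{kj}|\hat{f_j}(\tau-\omega)|\Bigr\|_{L^2_\tau}. \]
Apply Lemma \ref{sieve} with $\theta=0$ to the functions with Fourier transforms $x_{kj}|\hat{f_j}|$, and then use Cauchy-Schwarz in $k$. The result is $O(HA_\mu A_\nu)$. Exchanging $k$ and $j$ changes $\omega$ to $-\omega$, so the terms containing $\Lambda(\tau-\omega)$ are handled in the same way using the transpose.
\end{proof}

\subsection{The window masses}

Fix $K$ and write $\rho=\rho(K)$. By \eqref{conc} we have $\|c(s)\|_Y\lesssim1$. So \eqref{Jflux} shows that the resonant terms contribute $O(M/(\kappa\rho))$ to $\partial_sE_K(a)$.

For the nonresonant terms, we first claim that
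\begin{equation}\label{pair}
\sum_{\substack{k\in I_\mu,\ j\in I_\nu\\ mp\ne0}}\Lambda(\omega)\Bigl|\int\phi\,c^\sigma_ma_j\overline{a_k}e^{i\omega s}\,ds\Bigr|\lesssim d_{\mu\nu}A_\mu A_\nu\lesssim M\,\frac{(\jb\mu+\jb\nu)^{3\gamma}}{\jb\mu^{\frac12}\jb\nu^{\frac12}} .
\end{equation}
Write $c=c(0)+c'$. For $c(0)$, use Lemma \ref{dual} in case (a) with $x_{kj}=|c_m^\sigma(0)|$. Its hypothesis holds with $H\lesssim d_{\mu\nu}$ by \eqref{young}. For $c'$, apply \eqref{planch} to $\phi c'_ma_j$ and $a_k$. By \eqref{basic}, each summand is $O(\|c'_m\|_\cX\|a_j\|_\cX\|a_k\|_\cX)$. Young's inequality and the bound $\|c'\|_Z\lesssim1$ then prove \eqref{pair}.

For fixed $\mu$ and large $|\nu|$, we have $\Lambda(\omega)\gtrsim\jb\nu^{5/4}$ by \eqref{far}. So \eqref{pair} shows that the series for $\int\phi\,\partial_sE_K(a)$ converges absolutely, and we may symmetrize it in $k$ and $j$. Its nonresonant part equals
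\begin{equation}\label{nrflux}
\sum_\sigma\sum_{mp\ne0}\bigl(w_K(k)-w_K(j)\bigr)\Im\int\phi\,c^\sigma_ma_j\overline{a_k}e^{i\omega s}\,ds .
\end{equation}
By \eqref{phase}, $|k^2-j^2|\lesssim\kappa^2\zeta$, and so $|w_K(k)-w_K(j)|\lesssim\min\{1,\zeta/\rho\}$. Also $\Lambda(\omega)\ge\kappa\zeta(1+\zeta)^{-3/8}$. Therefore
\[ \frac{|w_K(k)-w_K(j)|}{\Lambda(\omega)}\lesssim\frac1\kappa(\rho+\zeta)^{-\frac58}. \]
By symmetry we may assume that $I_\mu$ meets the support of $w_K$. There are $O(\rho^\gamma)$ such $\mu$, and they satisfy $\jb\mu\approx\rho$. For these $\mu$ we have $\rho+\zeta\gtrsim\Delta_{\mu\nu}(\rho+\jb\nu)$. This is clear if $\Delta_{\mu\nu}\le4$, and it follows from \eqref{far} otherwise. By \eqref{pair}, the sum \eqref{nrflux} is at most a constant times
\[ \frac M\kappa\,\rho^{\gamma-\frac12}\sup_{\jb\mu\approx\rho}\sum_\nu\jb\nu^{-\frac12}\Delta_{\mu\nu}^{-\frac58}(\rho+\jb\nu)^{3\gamma-\frac58}. \]
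Each of the ranges $|\nu|\le|\mu|/2$, $|\mu|/2<|\nu|\le2|\mu|$ and $|\nu|>2|\mu|$ contributes $O(\rho^{3\gamma-\frac34})$ to the inner sum. The total is $O(M\kappa^{-1}\rho^{4\gamma-\frac54})$. Since $\gamma\le\frac1{16}$, this proves the first estimate of Proposition \ref{growth}.

\subsection{The wave part}

By \eqref{Rb}, the resonant terms contribute $O(M/\kappa)$. It remains to bound
\begin{equation}\label{wsum}
\sum_{|\mu-\nu-q|\le1}\ \sum_{\substack{k\in I_\mu,\ j\in I_\nu\\mp\ne0}}x_{kj}\Lambda(\omega)\,\mathcal I_{kj},\qquad
x_{kj}=\frac{|m|}{\kappa^2\Lambda(\omega)}=\frac{(1+\zeta)^{\frac38}}{\kappa\,(\kappa/|m|+|p|)} .
\end{equation}
We use Lemma \ref{dual} in case (b). The key point is that, for $j\in I_\nu$,
\begin{equation}\label{key}
\frac1{\pi_j}\sum_{\substack{k\in I_\mu\\mp\ne0}}\Bigl(\frac\kappa{|m|}+|p|\Bigr)^{-2}\lesssim\jb{\mu+\nu}^{-2},
\end{equation}
with no logarithmic loss in $\kappa$.

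If $|\mu+\nu|\ge4$, then $|p|\approx\kappa\jb{\mu+\nu}$. There are at most $\kappa$ terms and $\pi_j\ge\kappa^{-1/2}$, so \eqref{key} holds. Otherwise we must show that the sum is $O(\pi_j)$. Put $N=|j|+\sqrt\kappa$. If $N\ge\kappa$, then $\pi_j=1$ and the sum is at most $\sum_{p\ne0}p^{-2}$. If $N<\kappa$, then $\pi_j=N/\kappa$. The terms with $|p|>N$ contribute $O(1/N)$, and $1/N\le N/\kappa$. In the other terms $|m|=|p-2j+\sigma|\le4N$, so they contribute at most
\[ \sum_{p\ne0}\Bigl(\frac\kappa{4N}+|p|\Bigr)^{-2}\lesssim\frac N\kappa . \]
This proves \eqref{key}. The same bound holds with $k$ and $j$ exchanged.

Since $1+\zeta\lesssim\jb q\jb{\mu+\nu}$, Lemma \ref{dual} applies with $H\lesssim\kappa^{-1}\jb q^{\frac38}\jb{\mu+\nu}^{-\frac58}$. By \eqref{conc}, $A_\mu\lesssim\sqrt M\jb\mu^{\gamma-\frac12}$. Hence \eqref{wsum} is at most a constant times
\[ \frac M\kappa\jb q^{\frac38}\sum_\nu\jb{2\nu+q}^{-\frac58}\jb{\nu+q}^{\gamma-\frac12}\jb\nu^{\gamma-\frac12}\lesssim\frac M\kappa\jb q^{\frac38}\jb q^{2\gamma-\frac58}\le\frac M\kappa . \]
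This completes the proof of Proposition \ref{growth}. \qed

\section{Proofs of Proposition \ref{maximal} and Corollary \ref{gibbs}}

\begin{proof}[Proof of Proposition \ref{maximal}]
As in \cite{Bour97}, we test the second derivative of the flow at the origin. It is a bounded bilinear map, and on trigonometric polynomials it is given by the first iteration of \eqref{F}. Let $k\ge1$, $j=1-k$ and $m=2k-1$, so that $\Omega=0$ for $\sigma=1$. Admissibility gives $\|e_j\|_E\approx\|e_k\|_E$.

For the datum $(\lambda e_j,\lambda'(e_m+e_{-m}),0)$, with $\lambda,\lambda'$ real, the coefficient of $\lambda\lambda'$ in $a_k(t)$ is $-it$. Hence
\[ |t|\,\|e_k\|_E\lesssim\|e_j\|_E\|e_m\|_F . \]
So $\|e_m\|_F\gtrsim1$ for positive odd $m$, and then for all $m$ by admissibility.

For the datum $(\lambda e_k+\lambda'e_j,0,0)$, the coefficient of $\lambda\lambda'$ in $b^+_m(t)$ is $-imt/2$. Hence
\[ m|t|\,\|e_m\|_F\lesssim\|e_k\|_E\|e_j\|_E , \]
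and so $\|e_k\|_E\gtrsim\jb k^{1/2}$ for all $k$. The first admissibility condition now gives both embeddings.
\end{proof}

\begin{proof}[Proof of Corollary \ref{gibbs}]
The datum lies in $\cZ^\gamma$ for all small $\gamma>0$. By Theorem \ref{main}(ii), the global solutions for different $\gamma$ are limits of the same smooth solutions, so they coincide. It suffices to show that the solution lies in $\cG_\alpha$ for $|t|\le1$. We take $\kappa=1$, and a plus sign in an exponent denotes an arbitrarily small loss. By \eqref{class},
\[ \|a_k\|_{H^{5/8}}\lesssim\jb k^{-\frac12+},\qquad \|b^\sigma_m\|_{H^{5/8}}\lesssim\jb m^{0+}. \]
Let $G=-i\int_0^tB(b,a)$ and $z=a-G$. Then $i\dot z=J(b)z+J(b)G$. The weighted form of Lemma \ref{lin}, with $\gamma$ small, shows that for any $\lambda>\frac12$,
\begin{equation}\label{boot}
\sup_t|G_k|\lesssim\jb k^{-\lambda+}\quad\Longrightarrow\quad\sup_t\bigl(|z_k|+|\dot z_k|\bigr)\lesssim\jb k^{-\min\{\alpha,\lambda\}+}.
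\end{equation}
Apply Lemma \ref{sieve} in case (a), with $\theta$ close to $\frac38$. By \eqref{phase},
\[ \|G_k\|_{H^{5/8}}^2\lesssim\sum_j\jb j^{-1}\jb{|k|-|j|}^{-\frac34}\jb{|k|+|j|}^{-\frac34+}\lesssim\jb k^{-\frac32+}. \]
With \eqref{boot}, this gives $\|a_k\|_{H^{5/8}}\lesssim\jb k^{-\min\{\alpha,3/4\}+}$, which settles the case $\alpha\le\frac34$.

Suppose $\alpha>\frac34$. For $|t|\le1$ we have
\[ \Bigl|\int_0^tfe^{i\Omega t'}dt'\Bigr|\lesssim\int\frac{|\hat f(\tau)|}{\jb{\tau+\Omega}}\,d\tau\lesssim\jb\Omega^{-\frac58}\|f\|_{H^{5/8}} . \]
Applying this to each term of $G_k$, we find
\[ \sup_t|G_k|\lesssim\sum_j\jb j^{-\frac34}\jb{|k|-|j|}^{-\frac58}\jb{|k|+|j|}^{-\frac58+}\lesssim\jb k^{-1+}. \]
A second use of \eqref{boot} gives $|a_k(t)|\lesssim\jb k^{-\alpha+}$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bour93} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

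\bibitem{Bour94} J. Bourgain, \emph{On the Cauchy and invariant measure problem for the periodic Zakharov system}, Duke Math. J. \textbf{76} (1994), 175--202.

\bibitem{Bour97} J. Bourgain, \emph{Periodic Korteweg de Vries equation with measures as initial data}, Selecta Math. (N.S.) \textbf{3} (1997), 115--159.

\bibitem{CHT} J. Colliander, J. Holmer and N. Tzirakis, \emph{Low regularity global well-posedness for the Zakharov and Klein-Gordon-Schr\"odinger systems}, Trans. Amer. Math. Soc. \textbf{360} (2008), 4619--4638.

\bibitem{Comp} E. Compaan, \emph{A note on global existence for the Zakharov system on $\T$}, arXiv:1805.07604.

\bibitem{ET} M. B. Erdo\u gan and N. Tzirakis, \emph{Smoothing and global attractors for the Zakharov system on the torus}, Anal. PDE \textbf{6} (2013), 723--750.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo, \emph{On the Cauchy problem for the Zakharov system}, J. Funct. Anal. \textbf{151} (1997), 384--436.

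\bibitem{Kish} N. Kishimoto, \emph{Resonant decomposition and the $I$-method for the two-dimensional Zakharov system}, Discrete Contin. Dyn. Syst. \textbf{33} (2013), 4095--4122.

\bibitem{LLL} O. E. Lanford, J. L. Lebowitz and E. H. Lieb, \emph{Time evolution of infinite anharmonic systems}, J. Stat. Phys. \textbf{16} (1977), 453--461.

\bibitem{LRS} J. L. Lebowitz, H. A. Rose and E. R. Speer, \emph{Statistical mechanics of the nonlinear Schr\"odinger equation}, J. Stat. Phys. \textbf{50} (1988), 657--687.

\bibitem{OW} T. Oh and Y. Wang, \emph{Global well-posedness of the one-dimensional cubic nonlinear Schr\"odinger equation in almost critical spaces}, arXiv:1806.08761.

\bibitem{Taka} H. Takaoka, \emph{Well-posedness for the Zakharov system with the periodic boundary condition}, Differential Integral Equations \textbf{12} (1999), 789--810.

\bibitem{Wang} J. Wang, \emph{Almost sharp global well-posedness and low-regularity blow-up for the two-dimensional periodic Zakharov system}, arXiv:2611.11048.

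\bibitem{Zak} V. E. Zakharov, \emph{Collapse of Langmuir waves}, Sov. Phys. JETP \textbf{35} (1972), 908--914.

\end{thebibliography}

\end{document}
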